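\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,bm}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[0]{label=(\alph*)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Upper tails\\ for systems of linear equations in random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ count the solutions of $A\bm x=\bm b$ whose entries are distinct and lie in the binomial random set $[n]_p$. We determine the order of magnitude of $\log\Pr(X\ge\E X+t)$ for every positive and abundant matrix $A$, every $p\to0$ above the threshold for the appearance of solutions, and every deviation with $\sqrt{\Var X}\ll t=O(\E X)$. The answer is an explicit function of the ranks of the submatrices of $A$. We also find the leading constant throughout the Gaussian range, and for all these deviations once $p$ exceeds the threshold by a polylogarithmic factor. Closer to the threshold, general systems have phases that do not occur for arithmetic progressions.
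\end{abstract}

\section{Introduction and main results}

Arithmetic progressions, Schur triples and additive quadruples are all solutions of linear systems, and the number of such solutions in a random set of integers is a basic random variable of additive combinatorics. Its typical behavior in the binomial model $[n]_p$ is understood in great generality. Ru\'e, Spiegel and Zumalac\'arregui~\cite{RSZ} found the threshold for the appearance of solutions, and Ru\'e and W\"otzel~\cite{RW} proved that the count is asymptotically normal above it. The latter paper closes by asking, among other things, for tail estimates in a general setting.

For the lower tail one has Janson's inequality~\cite{JLR}. The upper tail is harder, because a few well-placed elements can create many solutions. Janson and Ruci\'nski~\cite{JR} determined its logarithm up to a factor $\log(1/p)$, for deviations of the order of the mean and for homogeneous systems in which every maximal minor is nonzero. Warnke~\cite{W1,W2} removed this factor. For arithmetic progressions the leading constant was found by Bhattacharya, Ganguly, Shao and Zhao~\cite{BGSZ} in a range of densities, and then by Harel, Mousset and Samotij~\cite{HMS}. Smaller deviations were studied in~\cite{FGSS,GKS}, and Harel, Mousset and Samotij~\cite{HMS2} obtained sharp asymptotics for progressions for all deviations apart from some boundary cases.

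This paper treats all the systems covered by the central limit theorem of~\cite{RW}, and all deviations from the standard deviation up to the order of the mean.

\paragraph{Proper solutions and their parameters}
We fix $A\in\Z^{r\times m}$ and $\bm b\in\Z^r$ such that $A\bm x=\bm b$ has an integer solution. For $Q\subset[m]$, the matrix $A^Q$ consists of the columns indexed by $Q$.

\begin{defn}
The matrix $A$ is \emph{positive} if $A\bm x=\bm0$ has a solution in positive integers and, for any $i\ne j$, a solution with $x_i\ne x_j$. It is \emph{abundant} if its rank is nonzero and survives the deletion of any two columns. A solution is \emph{proper} if its entries are distinct.
\end{defn}

As in~\cite{RW}, we assume throughout that $A$ is positive and abundant. Put
\[
d(Q)=|Q|-\rk(A)+\rk(A^{[m]\setminus Q}),\qquad c(A)=\max_{Q\ne\emptyset}\frac{|Q|}{d(Q)} .
\]
Thus $d(Q)$ is the dimension of the projection of $\ker A$ onto the coordinates in $Q$. Let $X$ be the number of proper solutions with entries in $\Gamma=[n]_p$, with mean $\mu$ and variance $\sigma^2$. We write
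\[
\omega=np^{c(A)},\qquad L=\log(1/p),\qquad \Psi_Q=n^{d(Q)}p^{|Q|},\qquad\Phi=\min_{Q\ne\emptyset}\Psi_Q .
\]
The threshold for the appearance of solutions is $\omega\asymp1$. Our standing assumption on $p=p(n)$ and on the deviation $t=t(n)$ is
\begin{equation}\label{eq:range}
p\to0,\qquad\omega\to\infty,\qquad\sigma\ll t=O(\mu).
\end{equation}
We set $\delta=t/\mu$. Lemma~\ref{lem:basic} will show that $t^2/\sigma^2\asymp\delta^2\Phi$. Implicit constants may depend on $A$, $\bm b$ and the upper bound on $\delta$, and $n$ is always large.

\paragraph{The tail away from the threshold}
The \emph{gain} of a set $U\subset[n]$ is $g(U)=\E(X\mid U\subset\Gamma)-\mu$. One way to obtain a deviation $t$ is to plant a set $U$, and to leave the remainder to a Gaussian fluctuation. The cheapest such strategy costs
\[
\Lambda(t)=\min_{U\subset[n]}\Bigl\{|U|\,L+\frac{(t-g(U))_+^2}{2\sigma^2}\Bigr\}.
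\]

\begin{thm}\label{thm:sharp}
There is $C_0=C_0(m)$ such that if~\eqref{eq:range} holds and $\omega\ge(\log n)^{C_0}$, then
\[
-\log\Pr(X\ge\mu+t)\sim\Lambda(t)\asymp\min\Bigl\{\frac{t^2}{\sigma^2},\ L\min_{Q\ne\emptyset}(\delta\Psi_Q)^{1/d(Q)}\Bigr\}.
\]
\end{thm}

For example, among sets of a given size an interval has the most solutions of $x_1+x_2=x_3+x_4$ (see~\cite{Lev}). For this equation and fixed $\delta$, the theorem therefore gives the exponent $(\delta^{1/3}+o(1))np^{4/3}\log(1/p)$.

\paragraph{Flowers, and the tail for all densities}
Near the threshold Theorem~\ref{thm:sharp} fails, even in order of magnitude. The correct formula depends on how the densest subsystems of $A$ are nested.

\begin{defn}\label{def:flower}
A set $Q\subset[m]$ is \emph{tight} if $|Q|=c(A)d(Q)$. In particular $\emptyset$ is tight. A \emph{petal} of a tight set $F$ is the complement in $F$ of a maximal proper tight subset of $F$. Sets that are not tight have no petals. A \emph{flower} $\cF=(F;P_1,\dots,P_w)$ is a nonempty set $F\subset[m]$ together with $w\ge0$ distinct petals of $F$. With $P=P_1\cup\dots\cup P_w$, put
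\[
f=d(F)-d(P),\qquad f_i=d(P)-d(P\setminus P_i),\qquad d_i=d(F)-d(F\setminus P_i).
\]
For $M\ge0$, the \emph{yield} of the flower is
\begin{equation}\label{eq:yield}
N_\cF(M)=s^f\prod_{i=1}^w\frac M{\log(2+M/\mu_i)},\qquad\text{where } s=1+\frac ML,\quad\mu_i=\omega^{d_i}s^{f_i-d_i}.
\end{equation}
Let $M^*(\delta)$ be the least $M$ such that $N_\cF(M)\ge\delta\Psi_F$ for some flower $\cF$.
\end{defn}

The yield is the number of partial solutions on $F$ that the following strategy creates with probability $e^{-O(M)}$. For each variable in $F\setminus P$ we plant an interval of length about $s$. These intervals are expected to have about $\mu_i$ suitable extensions to the petal $P_i$, and we raise that number to $M/\log(2+M/\mu_i)$ without prescribing where the extensions lie.

\begin{thm}\label{thm:main}
If~\eqref{eq:range} holds, then
\[
-\log\Pr(X\ge\mu+t)\asymp\min\Bigl\{\frac{t^2}{\sigma^2},\ M^*(\delta)\Bigr\}.
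\]
If moreover $t^2/\sigma^2\ll M^*(\delta)$, then $-\log\Pr(X\ge\mu+t)\sim t^2/(2\sigma^2)$.
\end{thm}

In particular, the Gaussian behavior found in~\cite{RW} persists on the logarithmic scale until $t^2/\sigma^2$ reaches the order of $M^*(\delta)$, and no further.

As an illustration, take a progression of length four and three more pairs with the same difference:
\[
x_2-x_1=x_3-x_2=x_4-x_3=x_6-x_5=x_8-x_7=x_{10}-x_9 .
\]
Here $\omega=np^2$, and a nonempty tight set consists of the progression and some of the pairs. Fix $\delta$. The only flower with petals that matters is $F=[10]$ with the three pairs as petals. It has $f=f_i=d_i=1$ and $\Psi_F=\omega^5$, so
\[
-\log\Pr\bigl(X\ge(1+\delta)\mu\bigr)\asymp\min\bigl\{\omega^{5/3}\log\omega,\ \ \omega^{5/4}(\log\omega)^{3/4}L^{1/4},\ \ \omega L\bigr\}.
\]
Each term is the smallest in some range. The exponent $\min\{\Phi,\omega L\}$, which is correct for the systems treated in~\cite{W1,W2}, is too large whenever $1\ll\omega\ll(\log n/\log\log n)^3$. The first term is an analogue of a lower bound of \v Sileikis and Warnke~\cite{SW} for subgraph counts, and flowers combine their construction with planting.

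Our proofs build on several known ideas. Bounding high moments by conditional expectations is due to Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}. Restricting the moments to the event that no small set has large gain, and then showing that such sets have little entropy, is the method of~\cite{HMS}. Truncated martingale increments and tilting were used for progressions in~\cite{HMS2}. We add a moment bound in which the polynomial may change at every step, which reduces the problem to sets of large gain in an arbitrary hypergraph. We then control these sets for all linear systems, by a covering argument away from the threshold and through the lattice of tight sets near it.

\paragraph{Plan of the paper}
Section~\ref{sec:alg} collects the facts about linear systems that we need. Section~\ref{sec:hyp} proves the general inequalities for hypergraphs. Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:sharp} and~\ref{thm:main}, split into two cases according to the size of $\omega$. Section~\ref{sec:concl} lists what remains open.

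\section{Algebraic properties of partial solutions}\label{sec:alg}

The function $d$ is the rank function of a matroid, so it is submodular. Abundance gives $d(Q)=|Q|$ for $|Q|\le2$, and $c(A)>1$. In particular $L\le\log n$ and $\omega=o(n)$. We write $\bm x^Q$ for the restriction of a vector to $Q$, and $\{\bm x\}$ for the set of its entries. For a family $\cY$ of vectors, $\cY^Q$ is the set of their restrictions.

A \emph{$Q$-solution} is a vector in $[n]^Q$ with distinct entries that extends to a rational solution of $A\bm x=\bm b$. Let $N_Q(U)$ be the number of $Q$-solutions with entries in $U$. By extending a basis of $B$ to a basis of $Q$, we obtain the following bound, which is used throughout.
\begin{equation}\label{eq:ext}
\parbox{0.86\textwidth}{If $B\subset Q$, a vector indexed by $B$ has at most $\max\{1,|U|\}^{d(Q)-d(B)}$ extensions to a $Q$-solution whose new entries lie in $U$.}
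\end{equation}

By positivity, $\ker A$ contains a vector $\bm v\in(0,1)^m$ with distinct entries. The integer solutions form a translate of a lattice of full rank in $\ker A$, so one of them, $\bm x_0$, is within $O(1)$ of $n\bm v$. Fix $\zeta>0$ such that the intervals $I_1,\dots,I_m$ of radius $3\zeta n$ around the entries of $\bm x_0$ are disjoint and contained in $[1,n]$. We call an integer solution, and each of its restrictions, \emph{central} if the solution is within $2\zeta n$ of $\bm x_0$ in the maximum norm. Adding kernel vectors that vanish on $Q$, we see that a central $Q$-solution has $\gtrsim n^{d([m])-d(Q)}$ extensions to a proper solution in $[n]^m$.

\begin{lemma}\label{lem:basic}
The following hold, with constants depending only on the system.
\begin{enumerate}
\item $\mu\asymp\Psi_{[m]}$ and $\sigma^2\asymp\mu^2/\Phi$. Discarding the solutions that meet a given set of size $o(n)$ changes the variance by $o(\sigma^2)$.
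\item If $U'\subset U$, then $g(U)-g(U')\lesssim\mu\sum_{Q\ne\emptyset}(N_Q(U)-N_Q(U'))/\Psi_Q$. In particular, $g(U)\lesssim|U|^m\mu/\Phi$.
\item If $Q\neq\emptyset$ and $U'$ contains $N$ central $Q$-solutions that avoid $U$, then $g(U\cup U')-g(U)\gtrsim N\mu/\Psi_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The estimate for $\mu$ follows from the two extension counts. The variance is the sum of $p^{|\{\bm x\}\cup\{\bm y\}|}-p^{2m}$ over intersecting proper solutions. Classify $\bm y$ by $Q=\{j:y_j\in\{\bm x\}\}$. By~\eqref{eq:ext}, each $\bm x$ contributes $O(p^m\mu/\Phi)$. A central $\bm x$ contributes $\gtrsim p^m\mu/\Psi_Q$ through the solutions that agree with it on $Q$. A set of size $o(n)$ meets a proportion $o(1)$ of the solutions, so (a) follows.

For (b) and (c), use $g(U)=\sum_{\bm x}(p^{|\{\bm x\}\setminus U|}-p^m)$. In (b), classify $\bm x$ by $Q=\{j:x_j\in U\}$. Its term is the same for $U$ and $U'$ if $\{\bm x^Q\}\subset U'$, and it is at most $p^{m-|Q|}$ otherwise. In (c), the term of each extension of one of the $N$ given vectors increases by at least $(1-p)p^{m-|Q|}$.
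\end{proof}

\subsection{Tight sets and boxes}

The function $c(A)d(Q)-|Q|$ is submodular and nonnegative. Hence unions and intersections of tight sets are tight. Two distinct maximal proper tight subsets of $F$ therefore have union $F$, so distinct petals are disjoint. There is also $\gamma=\gamma(A)>0$ such that
\begin{equation}\label{eq:tight}
\Psi_Q=\omega^{d(Q)}\ \text{ if $Q$ is tight},\qquad\Psi_Q\ge\omega^{d(Q)}p^{-\gamma}\ \text{ otherwise}.
\end{equation}

If $j$ lies in a tight set, let $T(j)$ be the smallest tight set containing it. The classes of indices with the same $T(j)$ are called \emph{atoms}. We write $T(P)$ for the common value on an atom $P$, and order the atoms by inclusion of these sets. The tight sets are exactly the unions of downward closed families of atoms. So the petals of a tight set are its maximal atoms.

A \emph{box} is a set $\{\sum_la_l\bm v_l:a_l\in\Z,\ 0\le a_l<n_l\}$, where the $\bm v_l$ are fixed linearly independent integer vectors of $\ker A$. The positive integers $n_l$ are its \emph{sides}.

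\begin{lemma}\label{lem:box}
Let $\cY$ be a translate of a box that consists of central solutions, let $Q\subset[m]$, and let $0<q\le1$. If $|\cY^J|q^{|J|}\gtrsim1$ for all $J\subset Q$, then with probability $\gtrsim1$ the set $[n]_q$ contains at least $\frac12|\cY^Q|q^{|Q|}$ members of $\cY^Q$.
\end{lemma}

\begin{proof}
The set $\cY+\cY$ is covered by $2^m$ translates of $\cY$. So if the members of $\mathcal Z\subset\cY^Q$ agree on $J$, then $|\mathcal Z||\cY^J|\le|\mathcal Z+\cY^Q|\le2^m|\cY^Q|$. Two central solutions can share an entry only in the same position. The second moment of the count is thus at most $2^m\sum_{J\subset Q}(|\cY^J|q^{|J|})^{-1}$ times the square of its mean. Now apply the Paley--Zygmund inequality.
\end{proof}

For the rest of this section put
\begin{equation}\label{eq:uR}
u=\min_{Q\ne\emptyset}(\delta\Psi_Q)^{1/d(Q)},\qquad R=\min\{\delta^2\Phi,\ uL\}.
\end{equation}
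By~\eqref{eq:range} and~\eqref{eq:tight}, both tend to infinity, and $u\lesssim\omega$.

\begin{lemma}\label{lem:Lambda}
If $|U|\le zu$, then $g(U)\lesssim(z+z^m)t$. Moreover $\Lambda(t)\asymp R$, and for every fixed $\eps\in(0,1/2]$ we have $\Lambda((1+\eps)t)-\Lambda((1-\eps)t)\lesssim\eps^{1/m}R$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:basic}(b), since $N_Q(U)\le z^{d(Q)}\delta\Psi_Q$. It shows that $g(U)\ge t/2$ forces $|U|\gtrsim u$, and hence $\Lambda(t)\gtrsim R$.

We next show that if $|U|=o(n)$ and $\eta\in(0,1]$ is fixed, then adding $O(\eta^{1/m}u)$ elements to $U$ can raise its gain by $\eta t$. Let $Q$ attain the minimum in~\eqref{eq:uR}. Take a box on $d(Q)$ vectors with independent restrictions to $Q$, with all sides $\lceil C\eta^{1/m}u\rceil$. Translate it by a uniformly random integer solution within $\zeta n$ of $\bm x_0$. Each of its points then meets $U$ with probability $O(|U|/n)$, so for some translate at least half of them avoid $U$. Add all entries of this translate to $U$ and apply Lemma~\ref{lem:basic}(c), with $C$ large.

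Starting from $U=\emptyset$, this gives $\Lambda(t)\lesssim R$. For the last claim, start from a minimizer for $\Lambda((1-\eps)t)$. Keep it if $R=\delta^2\Phi$, and otherwise enlarge it with $\eta=2\eps$.
\end{proof}

\subsection{Covering the sets of large gain}

The next lemma says that the part of a set that is responsible for its gain has a short approximate description.

\begin{lemma}\label{lem:cover}
Suppose that $\omega\ge(\log n)^{C_0}$, where $C_0=C_0(m)$ is large. There is a family $\cW$ of $e^{o(R)}$ subsets of $[n]$, each of size at most $RL^{O(1)}$, such that every $U$ with $|U|\le RL$ satisfies $g(U)-g(U\cap W)\lesssim t/L$ for some $W\in\cW$.
\end{lemma}

\begin{proof}
Put $N=RL$ and $\eta=L^{-2m-1}$. If $R\le(\log n)^{4m+6}$ and $C_0$ is large, then $g(U)\lesssim N^m\mu/\Phi\lesssim\sigma/L$, because $\Phi\ge\omega$. In that case take $\cW=\{\emptyset\}$. Assume from now on that $R>(\log n)^{4m+6}$. Since $N\le uL^2$,
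\begin{equation}\label{eq:crude}
N^{d(Q)}/\Psi_Q\le L^{2m}\delta\qquad\text{for all }Q\ne\emptyset.
\end{equation}

Suppose first that $d(Q\setminus\{j\})<d(Q)$ for some $j\in Q$. Then the left side of~\eqref{eq:crude} is $N/(np)$ times its value for $Q\setminus\{j\}$. We have $N/(np)\lesssim L^2p^{c(A)-1}$, and also $N/(np)\le L\delta^2$ because $\Phi\le np$. Use the first bound and~\eqref{eq:crude} if $Q\ne\{j\}$, and the geometric mean of the two bounds if $Q=\{j\}$. Either way, $N_Q(U)/\Psi_Q\lesssim\delta/L$.

Call the other nonempty sets $Q$ \emph{cyclic}. We build $W$ in steps, starting from $\emptyset$. Suppose that for some cyclic $Q$ and some $j\in Q$, at least $\eta N^{d(Q)}$ of the $Q$-solutions in $U$ have $x_j\notin W$. Choose a basis of $Q$ inside $Q\setminus\{j\}$. Then $x_j$ is an affine function of the basis coordinates, and by abundance at least two of them have nonzero coefficients. Fix the most popular values of the other $d(Q)-2$ basis coordinates. We obtain $\alpha_0$, nonzero $\alpha_1,\alpha_2$, and at least $\eta N^2$ pairs $(z_1,z_2)\in U^2$ with
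\[
\alpha_0+\alpha_1z_1+\alpha_2z_2\in U\setminus W .
\]

Let $E_1,E_2$ be independent binomial random subsets of $U$ of density $N^{-1/2}$. The $h\le N$ pairs that represent a given value have distinct first entries and distinct second entries. That value therefore lies in $\alpha_0+\alpha_1E_1+\alpha_2E_2$ with probability $1-(1-1/N)^h\ge h/(2N)$. So on average this sumset contains at least $\eta N/2$ elements of $U\setminus W$. By Chebyshev's inequality, $|E_1|,|E_2|\le2\sqrt N$ except with probability $2N^{-1/2}=o(\eta)$. Hence some sets of these sizes cover at least $\eta N/4$ elements of $U\setminus W$. Add $[n]\cap(\alpha_0+\alpha_1E_1+\alpha_2E_2)$ to $W$.

The process ends within $4/\eta$ steps, so $|W|\le16N/\eta$. At the end, $N_Q(U)-N_Q(U\cap W)\le m\eta N^{d(Q)}$ for all cyclic $Q$. Lemma~\ref{lem:basic}(b) and~\eqref{eq:crude} give the required bound on the gain. Each step is specified by $O(\sqrt N)$ elements of $[n]$. The logarithm of the number of possible sets $W$ is thus $O(\eta^{-1}\sqrt N\log n)=o(R)$.
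\end{proof}

\section{Gaussian tails when no small set has large gain}\label{sec:hyp}

In this section $X$ counts the edges contained in $\Gamma=[n]_p$ of an arbitrary $m$-uniform hypergraph on $[n]$, with repeated edges allowed, and $p\le1/2$. The symbols $\mu$, $\sigma$ and $g$ refer to this $X$. Let $\cG(k,\theta)$ be the event that
\[
g(U)\le\theta\quad\text{for every $U\subset\Gamma$ with }|U|\le3mk .
\]

\begin{thm}\label{thm:meta}
There is $C_m$, depending only on $m$, such that for every integer $k\ge1$ and every $\theta\ge\sigma\sqrt k>0$,
\[
\Pr\bigl(\{X\ge\mu+C_m\theta\}\cap\cG(k,\theta)\bigr)\le3e^{-k}.
\]
\end{thm}

Let $\xi_i$ be the indicator of $i\in\Gamma$, and let $\xi_J=\prod_{i\in J}\xi_i$. The proof rests on the following moment bound.

\begin{lemma}\label{lem:moment}
Let $\Xi\ge0$ be a function of $\Gamma$, and let $\cU$ be a family of sets. Suppose that for each $U\in\cU$ there is a polynomial $\Xi_U\ge\Xi$ in the $\xi_i$, with nonnegative coefficients and degree at most $3m$, such that $\E(\Xi_U\mid U\subset\Gamma)\le\tau$. Let $\cG$ be the event that all subsets of $\Gamma$ of size at most $3mk$ lie in $\cU$. Then $\E(\Xi^k1_\cG)\le\tau^k$.
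\end{lemma}

\begin{proof}
We show by induction on $j\le k$ that $\E(\Xi^j1_\cG\xi_U)\le\tau^jp^{|U|}$ whenever $|U|\le3m(k-j)$. This is clear for $j=0$, and the left side vanishes if $U\notin\cU$. Otherwise, replace one factor $\Xi$ by $\Xi_U=\sum_Ja_J\xi_J$. By induction, the left side is at most
\[
\tau^{j-1}\sum_Ja_Jp^{|U\cup J|}=\tau^{j-1}p^{|U|}\E(\Xi_U\mid U\subset\Gamma)\le\tau^jp^{|U|}.\qedhere
\]
\end{proof}

Given $U$, let $X_U'$ count the edges in $\Gamma\cup U$ that meet $U$, and let $X_U''$ count the edges in $\Gamma$ that avoid $U$. Both are increasing functions of $\Gamma\setminus U$, and $X=X_U'+X_U''$ when $U\subset\Gamma$. Comparing terms edge by edge gives
\begin{equation}\label{eq:split}
g(U)\le\E X_U'\le\frac{g(U)}{1-p},\qquad\mu-2pg(U)\le\E X_U''\le\mu,\qquad\Var X_U''\le\sigma^2 .
\end{equation}
Conditioning on one edge $e$ and applying~\eqref{eq:split} to $U\cup e$ gives
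\begin{equation}\label{eq:second}
\E\bigl((X_U')^2\bigr)\le2\,\E X_U'\cdot\max_eg(U\cup e).
\end{equation}

Exposing the elements in increasing order, we have
\[
X-\mu=\sum_i(\xi_i-p)D_i,\qquad D_i=\sum_{e\ni i}p^{|e\cap(i,n]|}\,\xi_{e\cap[1,i)},\qquad\sigma^2=p(1-p)\sum_i\E D_i^2 .
\]
For a truncation level $D>0$, put $\bar D_i=\min\{D_i,D\}$ and
\[
Y=\sum_i(\xi_i-p)\bar D_i,\qquad V=p(1-p)\sum_i\bar D_i^2,\qquad Z=\sum_i(\xi_i+p)(D_i-\bar D_i).
\]
Then $|X-\mu-Y|\le Z$. The martingale $Y$ has increments bounded by $D$ and total conditional variance $V$. Freedman's inequality~\cite{Fr} therefore gives, for $y,v>0$,
\begin{equation}\label{eq:freedman}
\Pr(Y\ge y,\ V\le v)\le\exp\Bigl(-\frac{y^2}{2v+2Dy}\Bigr).
\end{equation}

Put $\kappa_j=p\sum_i\E D_i^j$ and $\beta=\max_{|U|\le6m}g(U)$. Then $\kappa_2\le2\sigma^2$. For each monomial $\xi_J$ of $D_i^2$ we have $\E(D_i\mid J\subset\Gamma)\le\E X'_{J\cup\{i\}}\le2\beta$. Hence $\kappa_3\le4\beta\sigma^2$.

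\begin{lemma}\label{lem:VZ}
For $\cG=\cG(k,\theta)$ and $j\in\{2,3\}$,
\[
\E(V^k1_\cG)\le(\sigma^2+4mD\theta)^k,\qquad\E(Z^k1_\cG)\le(4m\theta+2\kappa_jD^{1-j})^k .
\]
\end{lemma}

\begin{proof}
Let $g(U)\le\theta$. Write $D_i=D_i'+D_i''$, where $D_i'$ collects the edges that meet $U$. Then
\[
\bar D_i^2\le(D_i'')^2+2DD_i',\qquad D_i-\bar D_i\le D_i'+(D_i'')^jD^{1-j}.
\]
These inequalities bound $V$ and $Z$ by polynomials as in Lemma~\ref{lem:moment}. Conditionally on $U\subset\Gamma$, each of $\sum_i\xi_iD_i'$ and $p\sum_iD_i'$ has mean at most $m\E X_U'\le2m\theta$. The variable $D_i''$ is at most $D_i$, does not depend on $\Gamma\cap U$ or on $\xi_i$, and vanishes if $i\in U$. Lemma~\ref{lem:moment} now gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Take $D=\theta/k$, so that $\sigma^2\le D\theta$, and take $j=2$. By Markov's inequality, on $\cG(k,\theta)$ we have $V\le e(4m+1)\theta^2/k$ and $Z\le e(4m+4)\theta$, except with probability $2e^{-k}$. Apply~\eqref{eq:freedman} with $y$ a large multiple of $\theta$.
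\end{proof}

With a lower truncation level, the same argument gives the Gaussian constant.

\begin{lemma}\label{lem:gauss}
Consider a sequence of hypergraphs and parameters with
\[
p\to0,\quad R\to\infty,\quad R=O(t^2/\sigma^2),\quad\beta=o(t/R),\quad k\gg R,\quad\theta=o(t).
\]
\begin{enumerate}
\item For fixed $\eps,C>0$, large $n$ and all $0\le y\le2t$,
\[
\Pr\bigl(\{X\ge\mu+y+\eps t\}\cap\cG(k,\theta)\bigr)\le2\exp\bigl(-\min\{y^2/(2\sigma^2),CR\}\bigr).
\]
This bound, with the same $\sigma$, holds uniformly for all subhypergraphs, each with its own $X$, $\mu$ and $\cG(k,\theta)$.
\item Suppose also that $t^2/\sigma^2=O(R)$, and that with probability $1-o(1)$ the set $[n]_{2p}$ contains no $U$ with $|U|\le3mk$ and $g(U)>\theta$. Then for $0\le y\le2t$,
\[
\Pr(X\ge\mu+y)\ge\exp\bigl(-y^2/(2\sigma^2)-o(R)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $D$ with $\sqrt{\beta t/R}\ll D\ll t/R$, and choose $\eta\to0$ with $\eta k\gg R$. Apply Lemma~\ref{lem:VZ} with $j=3$. On $\cG(k,\theta)$, outside an event $\mathcal B$ of probability at most $2(1+\eta)^{-k}$, we have
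\begin{equation}\label{eq:VZ}
V\le\sigma^2+o(t^2/R),\qquad Z=o(t).
\end{equation}
By~\eqref{eq:freedman}, the probability in (a) is at most
\[
\Pr(\mathcal B)+\exp\Bigl(-\frac{y^2+\eps^2t^2/4}{2\sigma^2+o(t^2/R)}\Bigr).
\]
This proves (a). We used $\sigma$ and $\beta$ only as upper bounds, so the proof covers subhypergraphs.

For (b), note first that $\E V\ge\sigma^2-\kappa_3/D=(1-o(1))\sigma^2$. The event $\cG(2,\beta)$ always holds, so $\E V^2\le(\sigma^2+4mD\beta)^2=(1+o(1))\sigma^4$. Hence $V\sim\sigma^2$ with high probability.

Fix $\eps>0$ and put $\lambda=(y+\eps t)/\sigma^2$, so that $\lambda D=o(1)$. Define a measure $\nu$ by exposing the elements in order and multiplying the odds of including $i$ by $e^{\lambda\bar D_i}$. We stop tilting if the partial sum of $V$ exceeds $2\sigma^2$. A tilted step multiplies the likelihood ratio by a factor with conditional second moment $\exp(O(\lambda^2p\bar D_i^2))$. Since $D=o(\sigma)$, it follows that $\E((d\nu/d\Pr)^2)=e^{O(R)}$. By the Cauchy--Schwarz inequality, $\nu(\mathcal B)=o(1)$.

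The measure $\nu$ lies stochastically between the laws of $[n]_p$ and $[n]_{2p}$. The variable $V$ is increasing and the event $\cG(k,\theta)$ is decreasing. So with high $\nu$-probability, \eqref{eq:VZ} holds, $V\sim\sigma^2$, and the tilt is never stopped. On this event the increments of $Y$ have total conditional mean $(1+o(1))\lambda V$ and total conditional variance $O(\sigma^2)$. By Chebyshev's inequality for the stopped martingale, with high $\nu$-probability $Y=\lambda\sigma^2+o(t)$. Then $X\ge\mu+y$ and
\[
\log\frac{d\nu}{d\Pr}=\lambda Y-\bigl(\tfrac12+o(1)\bigr)\lambda^2V=\tfrac12\lambda^2\sigma^2+o(R).
\]
Thus $\Pr(X\ge\mu+y)\ge\exp(-\lambda^2\sigma^2/2-o(R))$. Let $\eps\to0$.
\end{proof}

Finally, we need to pass from the presence of a set of large gain to an actual deviation. The computation is in the spirit of the second moment proof of the spread lemma~\cite{MNSZ}.

\begin{lemma}\label{lem:spread}
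Let $\cU$ be a family of sets of size at most $M$, and let $\rho>0$ be the probability that $\Gamma$ contains one of them. If an event $\mathcal E$ satisfies $\Pr(\mathcal E\mid U\subset\Gamma)\ge\alpha$ for all $U\in\cU$, then $\Pr(\mathcal E)\ge\alpha^2\rho\,2^{-M}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the law of the first member of $\cU$ contained in $\Gamma$, given that there is one. Then $\pi(\{U:U\supset J\})\le p^{|J|}/\rho$ for every $J$. The variable $\Xi=\sum_U\pi(U)p^{-|U|}\xi_U$ satisfies $\E(\Xi1_{\mathcal E})\ge\alpha$ and
\[
\E\,\Xi^2=\sum_{U,U'}\pi(U)\pi(U')p^{-|U\cap U'|}\le2^M/\rho .
\]
Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The upper tail of proper solutions: proofs of the main theorems}\label{sec:proof}

We return to linear systems and assume~\eqref{eq:range}. By Lemma~\ref{lem:basic}(b), $\beta\lesssim\mu/\Phi$. Put
\[
\Delta(M)=\max_\cF N_\cF(M)/\Psi_F .
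\]
Every yield is continuous and increasing in $M$, and is $O((1+M)^m)$. Hence $M^*(\delta)\to\infty$. The flowers without petals show that $M^*(\delta)\le uL\lesssim\omega L$.

If $N_\cF(M)\ge2^m$, then $w\ge1$ or $s\ge2$. In either case~\eqref{eq:yield} gives $N_\cF(\lambda M)\ge\frac12\sqrt\lambda\,N_\cF(M)$ for $\lambda\ge1$. Since $\delta\Phi\to\infty$, for fixed $\lambda\ge1$ and $\eta\in(0,1)$ we get
\begin{equation}\label{eq:scale}
M^*(\lambda\delta)\le4\lambda^2M^*(\delta),\qquad\Delta(M)\le\eta\delta\ \text{ if }M<\eta^2M^*(\delta)/4 .
\end{equation}

\subsection{The lower bound given by a flower}

\begin{lemma}\label{lem:flower}
We have $-\log\Pr(X\ge\mu+t)\lesssim M^*(\delta)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a large constant, let $M=M^*(\lambda\delta)$, and let $\cF$ be a flower with $N_\cF(M)\ge\lambda\delta\Psi_F$. We use the notation of Definition~\ref{def:flower}, and put $F_0=F\setminus P$. Choose integer vectors of $\ker A$ as follows.
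\begin{itemize}
\item Take $f$ \emph{short} vectors that vanish on $P$ and have independent restrictions to $F$.
\item For each $i$, take $d_i$ \emph{long} vectors that vanish on $F\setminus P_i$, and $f_i-d_i$ \emph{short} vectors that vanish on $P\setminus P_i$, such that these $f_i$ vectors have independent restrictions to $P_i$.
\end{itemize}
This is possible by the definitions of $f$, $f_i$ and $d_i$. Form the box with side $\lfloor s\rfloor$ along the short vectors and side $\lfloor\zeta'n\rfloor$ along the long ones. For a small constant $\zeta'$, its diameter is at most $\zeta n$. Let $\cY$ be its translate by a solution $\bm y$ within $\zeta n$ of $\bm x_0$.

We first arrange that all entries of $\cY^{F_0}$ lie in $\Gamma$. If $s\ge2$, take $\bm y=\bm x_0$. There are $O(s)$ such entries, so the probability is $e^{-O(sL)}=e^{-O(M)}$. If $s<2$, then $\cY^{F_0}=\{\bm y^{F_0}\}$. Lemma~\ref{lem:box}, applied to a box of full dimension with sides of order $n$, shows that a suitable $\bm y$ exists with probability $\gtrsim1$. This step involves only the intervals $I_j$ with $j\in F_0$.

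Next fix $i$, and put $K_i=2+M/\mu_i$. Since $\mu_i\ge\omega$, we have $K_i=O(L)$, so $K_ip\le1$. Let $F'=F\setminus P_i$, which is tight. For $J\subset P_i$, the long vectors and~\eqref{eq:tight} give
\[
|\cY^J|p^{|J|}\gtrsim n^{d(F'\cup J)-d(F')}p^{|J|}=\Psi_{F'\cup J}/\Psi_{F'}\ge1 .
\]
Also $|\cY^{P_i}|p^{|P_i|}\asymp\mu_i$. By Lemma~\ref{lem:box}, with probability $\gtrsim1$ the set $[n]_{K_ip}$ contains $\gtrsim K_i\mu_i\ge M$ members of $\cY^{P_i}$. Select $\asymp M/\log K_i$ of them. We obtain $[n]_p$ by keeping each element with probability $1/K_i$, and the selected members all survive with probability $e^{-O(M)}$. Different petals involve different intervals $I_j$, so these events are independent.

Any choice of one member from each $\cY^{P_i}$ extends to $\lfloor s\rfloor^f$ members of $\cY^F$. So with probability $e^{-O(M)}$, the set $\Gamma$ has a subset $U$ of size $O(M)$ that contains $\gtrsim N_\cF(M)$ central $F$-solutions. The last implicit constant does not depend on $\lambda$. By Lemma~\ref{lem:basic}(c), $g(U)\ge8t$ if $\lambda$ is large.

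Fix any set $U$ of this size with $g(U)\ge8t$. For every solution $\bm x$ we have $g(U\cup\{\bm x\})\lesssim M^m\mu/\Phi\lesssim M^mt$. By~\eqref{eq:second} and the Paley--Zygmund inequality, $X_U'\ge g(U)/2$ with probability $\gtrsim M^{-m}$. By~\eqref{eq:split}, $X_U''\ge\mu-2pg(U)-2\sigma$ with probability at least $3/4$. Increasing events are positively correlated by Harris's inequality~\cite{JLR}, so
\[
\Pr(X\ge\mu+t\mid U\subset\Gamma)\gtrsim M^{-m}.
\]
Lemma~\ref{lem:spread} and~\eqref{eq:scale} finish the proof.
\end{proof}

By passing to subsequences, we may assume that one of the next two cases holds for all $n$.

\subsection{Case 1: \texorpdfstring{$\omega\ge(\log n)^{C_0}$}{away from the threshold}}

Let $u$ and $R$ be as in~\eqref{eq:uR}, let $\cW$ be given by Lemma~\ref{lem:cover}, and put $k=\lceil R\sqrt L\rceil$. For every fixed $\eps>0$,
\begin{equation}\label{eq:entropy}
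\sum_{W\in\cW}\sum_{U\subset W}p^{\eps|U|}\le|\cW|\exp\bigl(p^\eps RL^{O(1)}\bigr)=e^{o(R)} .
\end{equation}
Nonempty tight sets have $d(Q)\ge2$, so~\eqref{eq:tight} gives $R\lesssim\omega L=o(\Phi)$. Together with $R\le\delta^2\Phi$, this shows $R=o(\delta\Phi)$. Hence $\beta=o(t/R)$, as Lemma~\ref{lem:gauss} requires.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The order of $\Lambda(t)$ is given by Lemma~\ref{lem:Lambda}. Fix a small $\eps>0$.

\emph{Upper bound on the probability.} Build a set $U_0\subset\Gamma$, starting from $\emptyset$. As long as $g(U_0)<2t$ and adding at most $3mk$ elements of $\Gamma$ can raise the gain by more than $tL^{-1/4}$, add them. At the end $|U_0|\le RL$. Lemma~\ref{lem:cover} gives $W\in\cW$ such that $U_1=U_0\cap W$ has $g(U_1)\ge g(U_0)-O(t/L)$. Put $\theta=2tL^{-1/4}$. Either $g(U_1)\ge t$, or
\begin{equation}\label{eq:stable}
g(U_1\cup U)\le g(U_1)+\theta\quad\text{for all $U\subset\Gamma$ with }|U|\le3mk .
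\end{equation}

Now fix $U_1$ with $g(U_1)<(1-2\eps)t$. The event~\eqref{eq:stable} depends only on $\Gamma\setminus U_1$. When it holds, conditioning on such a set $U$ raises the mean of each of $X'_{U_1}$ and $X''_{U_1}$ by at most $\theta$. By Lemma~\ref{lem:moment} with $\Xi=\Xi_U=X'_{U_1}$, the probability that~\eqref{eq:stable} holds and $X'_{U_1}>g(U_1)+\eps t$ is at most $(1+\eps/2)^{-k}$. Apply Lemma~\ref{lem:gauss}(a) to $X''_{U_1}$, with $C$ such that $CR\ge\Lambda(t)$. The probability that $U_1\subset\Gamma$, that~\eqref{eq:stable} holds and that $X\ge\mu+t$ is then at most
\[
3p^{|U_1|}\exp\Bigl(-\min\Bigl\{\frac{((1-2\eps)t-g(U_1))^2}{2\sigma^2},CR\Bigr\}\Bigr)\le3p^{\eps|U_1|}e^{-(1-\eps)\Lambda((1-2\eps)t)} .
\]
If $g(U_1)\ge(1-2\eps)t$, the right side already bounds $\Pr(U_1\subset\Gamma)$. Summing over $U_1$ with~\eqref{eq:entropy}, we obtain
\[
-\log\Pr(X\ge\mu+t)\ge(1-\eps)\Lambda((1-2\eps)t)-o(R).
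\]

\emph{Lower bound on the probability.} Let $U$ be a minimizer for $\Lambda((1+\eps)t)$, and put $y=((1+\eps)t-g(U))_+$. Then $|U|\lesssim u$, so $g(U\cup\{\bm x\})\lesssim t$ for all solutions $\bm x$. By~\eqref{eq:second} and the Paley--Zygmund inequality, $\Pr(X_U'\ge g(U)-\eps t/3)$ is bounded away from zero. By~\eqref{eq:split}, $\E X_U''=\mu-o(t)$. We claim that
\begin{equation}\label{eq:rest}
\Pr(X_U''\ge\E X_U''+y-\eps t/3)\ge\exp\bigl(-y^2/(2\sigma^2)-o(R)\bigr).
\end{equation}

If $t^2/\sigma^2\gg R$, then $y=o(t)$ and Chebyshev's inequality suffices. So we may assume that $t^2/\sigma^2=O(R)$. We apply Lemma~\ref{lem:gauss}(b) to the solutions that avoid $U$. Their variance is $\sim\sigma^2$ by Lemma~\ref{lem:basic}(a), and their gain function is at most $g$.

It remains to check the hypothesis on $[n]_{2p}$. Fix $\eta>0$. By Lemmas~\ref{lem:Lambda} and~\ref{lem:cover}, a set of size at most $3mk$ and gain above $\eta t$ has at least $c_\eta u$ elements in some $W\in\cW$, where $c_\eta>0$. By~\eqref{eq:entropy}, the probability that $[n]_{2p}$ contains such a set is at most $\exp(-c_\eta uL/2+o(R))=o(1)$. Letting $\eta\to0$ slowly verifies the hypothesis and proves~\eqref{eq:rest}.

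Harris's inequality now gives
\[
-\log\Pr(X\ge\mu+t)\le|U|L+y^2/(2\sigma^2)+o(R)=\Lambda((1+\eps)t)+o(R).
\]
Let $\eps\to0$ in both bounds, using Lemma~\ref{lem:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in Case 1]
Since $M^*(\delta)\le uL$, the order of magnitude follows from Theorem~\ref{thm:sharp} and Lemma~\ref{lem:flower}. If $t^2/\sigma^2\ll M^*(\delta)$, then a minimizer for $\Lambda(t)$ has size $o(u)$, and hence gain $o(t)$. So $\Lambda(t)\sim t^2/(2\sigma^2)$.
\end{proof}

\subsection{Case 2: \texorpdfstring{$\omega<(\log n)^{C_0}$}{near the threshold}}

Here every fixed power of $\omega$ is $p^{-o(1)}$. By~\eqref{eq:tight}, $\Phi=\Psi_F\le\omega^m$ for some minimal nonempty tight set $F$. The flower whose only petal is $F$ itself has yield $M/\log(2+M/\Phi)$. Therefore
\begin{equation}\label{eq:small}
M^*(\delta)\lesssim\delta\Phi\lesssim\omega^m .
\end{equation}
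The main step is to show that no strategy does better than a flower.

\begin{lemma}\label{lem:window}
Suppose that $M\to\infty$ and $M\le\omega^{m+1}$. With probability at least $1-2e^{-M}$, every $U\subset\Gamma$ with $|U|\le M$ satisfies $g(U)\lesssim\Delta(M)\mu$.
\end{lemma}

\begin{proof}
Let $Q$ be tight, let $B\subset Q$, and let $S\subset[n]$ have size $\omega^{O(1)}$. Sum over the $Q$-solutions $\bm x$ with $\{j:x_j\in S\}=B$. By~\eqref{eq:ext} and~\eqref{eq:tight},
\begin{equation}\label{eq:step}
\sum_{\bm x}p^{|\{\bm x\}\setminus S|}\le(1+|S|)^m\frac{\Psi_Q}{\Psi_B}\le
\begin{cases}\omega^{O(1)}&\text{always},\\ \omega^{O(1)}p^\gamma&\text{if $B$ is not tight}.\end{cases}
\end{equation}
We use this to establish two properties of $\Gamma$. The rest of the proof is deterministic.

\emph{Step 1: a small closed set.} This step resembles the closure operation of Shelah and Spencer~\cite{SS}. Call $S\subset\Gamma$ \emph{closed} if the set $\{j\in Q':x_j'\in S\cup\{\bm x\}\}$ is tight whenever $Q$ and $Q'$ are tight, $\bm x$ is a $Q$-solution in $\Gamma$ and $\bm x'$ is a $Q'$-solution in $\Gamma$. We allow $Q=\emptyset$.

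Start from $S=\emptyset$. As long as some pair $\bm x,\bm x'$ violates the condition, add its entries to $S$. For a given $S$, two applications of~\eqref{eq:step} show that the sum of $p^{|(\{\bm x\}\cup\{\bm x'\})\setminus S|}$ over all potential violating pairs is at most $p^{\gamma/2}$. So the probability that the process runs for $h=\lceil2M/(\gamma L)\rceil$ steps is at most $p^{\gamma h/2}\le e^{-M}$. Outside this event we obtain a closed set $S$ with $|S|\lesssim s=1+M/L$.

\emph{Step 2: disjoint extensions.} Let $P$ be a petal of a tight set $Q$, and put $\nu=\Psi_Q/\Psi_{Q\setminus P}\ge\omega$. Consider $(Q\setminus P)$-solutions $\bm y_1,\dots,\bm y_h$ in $\Gamma$. For each $l$, take $a_l\ge\nu$ vectors in $\Gamma^P$ that extend $\bm y_l$ to a $Q$-solution. Suppose that $\sum_la_l\le M$, and that all these extensions are disjoint from each other and from all the $\bm y_l$. We claim that, with probability at least $1-e^{-M}$, every such configuration satisfies
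\begin{equation}\label{eq:poisson}
\sum_la_l\log(a_l/\nu)\le3M .
\end{equation}
We count disjoint families as in~\cite{ET}. By~\eqref{eq:step}, the expected number of configurations with given $a_1,\dots,a_h$ is at most
\[
\omega^{O(h)}\prod_l\frac{\nu^{a_l}}{a_l!}\le\omega^{O(h)}\exp\Bigl(M-\sum_la_l\log(a_l/\nu)\Bigr).
\]
Since $h\le M/\omega$, both $\omega^{O(h)}$ and the number of choices for $Q$, $P$, $h$ and the $a_l$ are $e^{o(M)}$. This proves the claim.

\emph{Step 3: the petals determine the rest.} Assume the conclusions of Steps 1 and 2, and let $U\subset\Gamma$ with $|U|\le M$. By Lemma~\ref{lem:basic}(b), it suffices to prove that $N_Q(U)\lesssim\Delta(M)\Psi_Q$ for all $Q\ne\emptyset$. If $Q$ is not tight, then $N_Q(U)/\Psi_Q\le M^mp^\gamma\le1/\Phi\le\Delta(M)$. So let $Q$ be tight.

By a random partition of $U$ and the pigeonhole principle, there is a family $\cX$ of $\gtrsim N_Q(U)$ many $Q$-solutions in $U$ with two properties. Different coordinates take their values in disjoint sets, and $B=\{j:x_j\in S\}$ is the same for all members. The set $B$ is tight because $S$ is closed. If $B=Q$, then $|\cX|\lesssim s^{d(Q)}$, which is the yield of the flower on $Q$ without petals.

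Otherwise, let $P_1,\dots,P_w$ be the maximal atoms of $Q$ outside $B$. Let $\cF=(Q;P_1,\dots,P_w)$, with the notation of Definition~\ref{def:flower}. The sets $T(P_i)$ cover $Q\setminus B$. For $\bm x,\bm x'\in\cX$, closedness says that $B\cup\{j:x_j=x_j'\}$ is tight. Consequently,
\begin{equation}\label{eq:determine}
\text{within $\cX$, any one entry of $\bm x^{P_i}$ determines $\bm x^{T(P_i)\setminus B}$.}
\end{equation}
In particular, the members of $\cX^{P_i}$ are pairwise disjoint, so $|\cX^{P_i}|\le M$. Moreover $\bm x^P$ determines $\bm x^{Q\setminus B}$, and the remaining entries lie in $S$. By~\eqref{eq:ext},
\begin{equation}\label{eq:fibre}
\text{each value of $\bm x^P$ is taken by $\lesssim s^{d(Q)-d(Q\setminus B)}\le s^f$ members of $\cX$.}
\end{equation}

\emph{Step 4: removing a petal.} Suppose that for some $i$, the sets $T(P_l)$ with $l\ne i$ do not cover $Q\setminus(B\cup P_i)$. Then $Q'=Q\setminus P_i$ has at least $w$ maximal atoms outside $B$, namely the $P_l$ with $l\neq i$ and at least one more. Let $\cF'$ be the flower on $Q'$ with these atoms as petals. By monotonicity and submodularity of $d$, its exponent $f'$ satisfies
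\[
f'\ge d(Q')-d(Q'\setminus B)\ge d(Q)-d(Q\setminus B).
\]
So~\eqref{eq:fibre} gives $|\cX|\lesssim s^{f'}M^w\lesssim(\log\omega)^wN_{\cF'}(M)$. Since $\Psi_Q\ge\omega\Psi_{Q'}$, we conclude that $|\cX|\lesssim\Delta(M)\Psi_Q$.

\emph{Step 5: the logarithmic factors.} In the remaining case, \eqref{eq:determine} shows that $\bm x^{P\setminus P_i}$ determines $\bm x^{Q\setminus(B\cup P_i)}$ for every $i$. Put $K_i=2+M/\mu_i$, and order the petals so that $K_1\ge\dots\ge K_w$.

Call two members of $\cX^{P_i}$ equivalent if their difference is the restriction to $P_i$ of a kernel vector that vanishes on $Q\setminus P_i$. Then $\bm x^{Q\setminus P_i}$ determines the class of $\bm x^{P_i}$, and every member of that class extends $\bm x^{Q\setminus P_i}$ to a $Q$-solution. Call a member \emph{crowded} if its class has size at least $\omega^{d_i}\sqrt{K_i}$. We apply~\eqref{eq:poisson} to the classes of this size, with $\nu=\omega^{d_i}$. It shows that $\cX^{P_i}$ has at most $6M/\log K_i$ crowded members. By~\eqref{eq:fibre}, there are $\lesssim N_\cF(M)$ members of $\cX$ that are crowded in every petal.

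Now count the $\bm x\in\cX$ for which $i$ is the first index such that $\bm x^{P_i}$ is not crowded. There are $\lesssim M^{w-i}\prod_{l<i}(M/\log K_l)$ choices for $\bm x^{P\setminus P_i}$. Given this vector, \eqref{eq:ext} leaves
\[
\lesssim s^{d(Q\setminus P_i)-d(P\setminus P_i)}=s^{f+f_i-d_i}
\]
choices for $\bm x^{Q\setminus P_i}$. There are then at most $\omega^{d_i}\sqrt{K_i}$ choices for $\bm x^{P_i}$. This gives $\lesssim s^f\mu_i\sqrt{K_i}$ completions, while~\eqref{eq:fibre} gives $\lesssim s^fM$. Since $\min\{\mu_i\sqrt{K_i},M\}\le3M/\sqrt{K_i}$, the count is
\[
\lesssim\frac{s^fM^w}{\sqrt{K_i}\prod_{l<i}\log K_l}\le N_\cF(M)\,\frac{(\log K_i)^{w-i+1}}{\sqrt{K_i}}\lesssim N_\cF(M).
\]
Summing over $i$ gives $|\cX|\lesssim N_\cF(M)\le\Delta(M)\Psi_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in Case 2]
Let $k=\lfloor\eta\min\{t^2/\sigma^2,M^*(\delta)\}\rfloor$ for a small constant $\eta>0$, and put $\theta=t/C_m$. Then $\theta\ge\sigma\sqrt k$. By~\eqref{eq:small}, Lemma~\ref{lem:window} applies with $M=3mk$. Together with~\eqref{eq:scale}, it shows that $\cG(k,\theta)$ fails with probability at most $2e^{-k}$. Theorem~\ref{thm:meta} now gives $\Pr(X\ge\mu+t)\le5e^{-k}$.

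If $M^*(\delta)=O(t^2/\sigma^2)$, the matching bound is Lemma~\ref{lem:flower}. Passing to a subsequence, it remains to treat the case $R:=t^2/\sigma^2\ll M^*(\delta)$. By~\eqref{eq:small}, $R=o(\delta\Phi)$, so $\beta=o(t/R)$. Choose a new $k$ with $R\ll k\ll M^*(\delta)$, and put $M=3mk$.

By~\eqref{eq:scale}, $\Delta(M)=o(\delta)$. Lemma~\ref{lem:window} therefore provides $\theta=o(t)$ such that $\cG(k,\theta)$ fails with probability at most $2e^{-M}$. The set $[n]_p$ is obtained from $[n]_{2p}$ by keeping each element with probability $1/2$. Hence $[n]_{2p}$ contains a set of size at most $M$ and gain above $\theta$ with probability at most $2^M\cdot2e^{-M}=o(1)$. Both parts of Lemma~\ref{lem:gauss} apply, and they give $-\log\Pr(X\ge\mu+t)\sim t^2/(2\sigma^2)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Under~\eqref{eq:range}, the order of the logarithmic upper tail is now known for every positive and abundant system. We have not found the leading constant when $\omega$ is polylogarithmic and $t$ lies beyond the Gaussian range. There one would have to keep track of the positions and residue classes of the extensions in a flower, since these affect how many full solutions each one produces.

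Theorem~\ref{thm:sharp} expresses the constant through a deterministic extremal problem. For fixed $\delta$ and a system whose only nonempty tight set is $[m]$, this is the problem of finding the largest number of solutions in a set of given size. We do not solve that problem in general.

We have also left aside deviations $t\gg\mu$, densities bounded away from zero, and the non-trivial solutions with repeated entries considered in~\cite{RSZ,RW}. Finally, Steps 2 and 4 of Lemma~\ref{lem:window} use that $\omega$ is large compared with $\log M$. It would be interesting to know which configurations replace flowers when $\omega$ is bounded and $t\to\infty$.

\end{document}
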